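# Exact factorization and isochronicity criteria for coupled quadratic and mixed Liénard-type systems

Claude

*Autonomous unpublished manuscript*

## Abstract

We obtain necessary and sufficient conditions for a system of $n$ coupled quadratic or mixed Liénard-type equations to factorize into first order operators. No ansatz is used, and for analytic coefficients the conditions reduce to finitely many polynomial equations. We list all factorizable quadratic systems. We also show that a positive kinetic energy allows a factorization only if it is locally a product of metrics of constant curvature. We then prove that a smooth, centrally symmetric system has small oscillations of one minimal period if and only if it is the isotropic harmonic oscillator in suitable coordinates. A global version holds as well. Examples show that the symmetry, the minimality of the period and the bound on the degree in the velocities are all needed.

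## 1. Introduction

Writing a nonlinear second order equation as a product of first order operators often yields particular solutions and first integrals. The idea was developed for scalar equations by Rosu and Cornejo-Pérez [1], and for coupled equations linear in the velocities by Hazra *et al.* [2]. Tiwari, Pandey, Chandrasekar and Lakshmanan [3] applied it to the case $n=2$ of

$$\ddot x+\Gamma(x)(\dot x,\dot x)+F(x)\dot x+g(x)=0,\qquad x\in\mathbb R^n. \tag{1}$$

Here $\Gamma(v,v)^k=\Gamma^k_{ij}v^iv^j$ with $\Gamma^k_{ij}=\Gamma^k_{ji}$, and $F$ is a matrix. The coefficients are real and $C^\infty$. The system is called *quadratic* if $F=0$ and *mixed* otherwise. The factorized form is

$$[D-\chi_a(x)]\,[A_a(x)D-\phi_a(x)]\,\psi_a(x)=0,\qquad a=1,\dots,n, \tag{2}$$

where $D=d/dt$, $A_a\neq0$ and $d\psi_1\wedge\dots\wedge d\psi_n\ne0$. We take $A_a,\psi_a$ real and allow $\phi_a,\chi_a$ to be complex.

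In [3] the functions $\psi_a$ are found by inserting an ansatz into a nonlinear partial differential equation (PDE). If the ansatz fails, one does not learn whether (2) exists. Our first aim is to settle this question. The tool is the Killing equation of an affine connection, whose solvability on surfaces was characterized by Contatto and Dunajski [4].

Our second aim concerns isochronicity. For the scalar equation $\ddot x+h\dot x^2+g=0$ it is well understood through the work of Urabe [5], Sabatini [6] and Chouikha [7]. In particular, for odd analytic $h$ and $g$ it is equivalent to $g'+hg=\omega^2$ [6]. For coupled systems, the condition of [3] is derived by *assuming* a transformation to harmonic oscillators, and later $n$-dimensional models [8] also start from linearization. We prove that for centrally symmetric systems isochronicity *forces* such a transformation. This gives an exact condition for every $n$, which includes the mixed case and does not need analyticity. We know of no earlier result of this kind for the coupled class (1). Its nearest geometric relative is the rigidity of Zoll projective structures on $\mathbb{RP}^2$, proved by LeBrun and Mason [9] with twistor methods.

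The paper is organized as follows. Sec. 2 derives the factorization criterion, and Sec. 3 turns it into a finite test. Sec. 4 determines the admissible kinetic energies, and Sec. 5 treats the coupled Mathews–Lakshmanan (ML) oscillator. The isochronous condition is proved in Sec. 6 and illustrated in Sec. 7. Sec. 8 completes the factorization of the mixed equation, and Sec. 9 concludes. Two steps of Sec. 6 are carried out in the appendices.

## 2. Factorization of the general case

Under a change of coordinates, $\Gamma$ transforms as a torsion-free connection $\nabla$, while $F$ and $g$ are tensors. Thus (1) reads $\nabla_{\dot x}\dot x+F\dot x+g=0$. We write $R$ for the curvature. All statements about factorization are local.

By a *factor* we mean an expression $[D-\chi][AD-\phi]\psi$, with $A\,d\psi\neq0$, that vanishes on all solutions of (1). Put

$$\kappa=A\,d\psi,\qquad B=\phi\psi,\qquad \beta=\kappa\circ F,\qquad \gamma=\kappa(g)\,\kappa .$$

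The expression equals $[D-\chi](\kappa(\dot x)-B)$, so it depends only on $(\kappa,B,\chi)$. A factorization is a set of $n$ factors whose one-forms $\kappa$ are pointwise independent.

Using (1), the expression becomes

$$(\nabla_{\dot x}\kappa)(\dot x)-(dB+\beta+\chi\kappa)(\dot x)+\chi B-\kappa(g).$$

Each power of the velocity must vanish separately. Together with $\kappa=A\,d\psi$, this gives

$$\nabla_i\kappa_j+\nabla_j\kappa_i=0,\qquad \kappa\wedge d\kappa=0, \tag{3}$$

$$dB+\beta+\chi\kappa=0,\qquad \chi B=\kappa(g). \tag{4}$$

We call a nowhere vanishing solution of (3) an *integrable Killing form*.

Conversely, suppose that (3) and (4) hold with $\kappa\ne0$. By the Frobenius theorem $\kappa=A\,d\psi$. Adding a constant makes $\psi\ne0$, and $\phi=B/\psi$ then gives a factor.

Eliminating $\chi$ from (4) yields

$$B\,dB+B\beta+\gamma=0. \tag{5}$$

Where $B\neq0$, Eq. (5) is equivalent to (4) with $\chi=\kappa(g)/B$.

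Now let $F=0$. Then (5) forces $d\gamma=0$. Conversely, if $\gamma=dW$, then $B=\sqrt{C-2W}$ is a nowhere vanishing solution for any large constant $C$. Since $dW=A\kappa(g)\,d\psi$, the function $W$ depends on $\psi$ alone, and $W'=A\kappa(g)$. The identity $D(\kappa(\dot x))=-\kappa(g)$ therefore reads $(AD)^2\psi+W'(\psi)=0$. In turn, an equation of this form shows that $A\,d\psi$ is a Killing form with $\gamma=dW$. We have proved the following.

**Theorem 1.** *A quadratic system (1) factorizes near a point if and only if it has $n$ integrable Killing forms, independent at that point, that satisfy*

$$d\big(\kappa(g)\,\kappa\big)=0. \tag{6}$$

*Up to a change of coordinates, the factorizable quadratic systems are exactly*

$$\big(A_a(u_1,\dots,u_n)\,D\big)^2u_a+W_a'(u_a)=0,\qquad a=1,\dots,n, \tag{7}$$

*with arbitrary functions $A_a\ne0$ and $W_a$. Each has the $n$ first integrals $A_a^2\dot u_a^2+2W_a(u_a)$.*

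A generic connection on a surface has no nonzero Killing form [4]. Hence a generic system of the type considered in [3] has no factor at all.

## 3. Systematic algorithm for deciding factorizability

Let the coefficients be analytic near a point, which we take as $x=0$. We apply the classical compatibility method for total differential equations [10].

Put $\mu_{ij}=\nabla_i\kappa_j$, which is skew by (3). We use the convention $[\nabla_i,\nabla_j]\kappa_k=-R_{ij}{}^l{}_k\kappa_l$. The two-form $\mu$ is closed, so $\nabla_i\mu_{jk}=-[\nabla_j,\nabla_k]\kappa_i$. Hence

$$\nabla_i\kappa_j=\mu_{ij},\qquad \nabla_i\mu_{jk}=R_{jk}{}^l{}_i\,\kappa_l,\qquad \partial_iB=-\beta_i-\gamma_i/B. \tag{8}$$

This is a closed system $\partial_iy=Y_i(x,y)$ for the $\tfrac12n(n+1)+1$ unknowns $y=(\kappa,\mu,B)$. It is subject to the constraint $\kappa\wedge\mu=0$.

Put $\mathcal D_i=\partial_i+Y_i\cdot\partial_y$. We work in the ring of polynomials in $\kappa,\mu,B,B^{-1}$ whose coefficients are convergent power series in $x$. The procedure is:

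1. List the components of $\kappa\wedge\mu$ and of $\mathcal D_iY_j-\mathcal D_jY_i$.
2. Add the $\mathcal D_i$-derivatives of all entries to the list. Repeat until the ideal generated by the list stops growing.
3. With the final list $G=(G_1,\dots,G_m)$, solve the algebraic equations $G(0,y_0)=0$.

Step 2 terminates because the ring is Noetherian. The entries of $G$ vanish on every factor with $B\ne0$, so the equations in step 3 are necessary.

To see that they suffice, define $y(x)$ by integrating $dy/dt=x^iY_i(tx,y)$ from $y_0$ over $0\le t\le1$. The ideal is closed under the $\mathcal D_i$. Along each ray, $G$ therefore obeys a linear homogeneous equation, and so it stays zero.

Put $w_j=\partial_jy-Y_j$, so that $x^iw_i=0$. Since $\mathcal D_iY_j=\mathcal D_jY_i$ on the graph of $y$,

$$\partial_iw_j-\partial_jw_i=(\partial_yY_i)w_j-(\partial_yY_j)w_i .$$

Contracting with $x^i$ gives $x^i\partial_iw_j+w_j=x^i(\partial_yY_i)w_j$. Thus $t\,w_j(tx)$ obeys a linear homogeneous equation with zero initial value. It follows that $w_j=0$.

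**Theorem 2.** *For an analytic quadratic or mixed system, the factors with $B(0)\neq0$ correspond one to one to the solutions of $G(0,y_0)=0$ with $\kappa,\mu$ real, $\kappa\ne0$ and $B\neq0$.*

For $F=0$ the restriction $B(0)\neq0$ loses no form $\kappa$, because the constant $C$ is free. For $F\neq0$, on a dense open set a factor has locally either $B\neq0$ or $B\equiv0$. In the second case (4) says that $\kappa(g)=0$ and $\beta\wedge\kappa=0$. The same procedure applies, with $B$ omitted and these expressions added in step 1.

## 4. Determination of the admissible kinetic energies

For a position-dependent mass system, $\nabla$ is the Levi-Civita connection of a positive definite kinetic metric $(\cdot\,,\cdot)$. Suppose that such a system factorizes on a connected open set.

Let $Z_a$ be the Killing fields dual to the forms $\kappa_a$, and put $e_a=Z_a/|Z_a|$. By (3) there is a field $\theta_a\perp e_a$ with $\nabla_XZ_a=(\theta_a,X)Z_a-(Z_a,X)\theta_a$. Therefore

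$$\nabla_Xe_a=-(e_a,X)\,\theta_a. \tag{9}$$

This has two consequences.

(a) If $(e_a,e_b)$ is constant and $a\neq b$, differentiation gives $(\theta_a,e_b)e_a+(\theta_b,e_a)e_b=0$. Hence $\theta_a\perp e_b$.

(b) The field $e_a$ is parallel along the hypersurfaces $\psi_a=\text{const}$, so $R(X,Y)e_a=0$ for $X,Y\perp e_a$. By the symmetries of the curvature tensor, $R$ is then invariant under the orthogonal reflection that reverses $e_a$.

Pass to a connected open subset on which each $(e_a,e_b)$ is either constant or free of zeros and critical points. Form a graph by joining $a$ to $b$ when $(e_a,e_b)\ne0$. Its connected components span mutually orthogonal distributions, which are parallel by (9) and (a). The local de Rham theorem splits the metric into a product accordingly.

Consider one component. If all its functions $(e_a,e_b)$ are constant, then (a) gives $\theta_a=0$, and this part of the metric is flat.

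Otherwise, at a dense set of points, two of its vectors make an angle that is an irrational multiple of $\pi$. By (b), the closed group of orthogonal maps preserving $R$ at such a point contains the orthogonal group of their plane.

Suppose that this group contains $O(\Pi)$ for a subspace $\Pi$ of dimension $k\ge2$, and that $e_b$ lies neither in $\Pi$ nor in $\Pi^\perp$. The reflection reversing $e_b$ moves $\Pi$, and $\mathfrak{so}(k)$ is a maximal subalgebra of $\mathfrak{so}(k+1)$. The group therefore contains $O(\Pi+\mathbb Re_b)$. Following the graph, we obtain the full orthogonal group of the component.

The sectional curvature of this part of the metric is thus independent of the plane, at a dense set of points and hence everywhere. It is constant, because the fields $Z_a$ of the component preserve it and span the tangent space of this part. Finally, the $n$ fields $Z_a$ make the whole metric locally homogeneous, so the conclusion holds near every point.

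**Theorem 3.** *If a quadratic or mixed system with a positive definite kinetic metric factorizes, then the metric is locally a product of metrics of constant curvature.*

Every such product occurs. The $n$-dimensional ML oscillator [11] has the metric $|dx|^2-\lambda(x\cdot dx)^2/A$, where $A=1+\lambda|x|^2$, and its curvature is $-\lambda$. In the coordinates $u=x/\sqrt A$ it reads $(AD)^2u+\alpha u=0$, which has the form (7). Uncoupled copies give the products.

## 5. Example: the anisotropic ML oscillator

Take the ML metric for $n=2$, with coordinates $(x,y)$ and force $g=(\alpha_1x,\alpha_2y)/A$. In [3] the choice $\psi_1=u=x/\sqrt A$, $\psi_2=w=y/\sqrt A$ was found to require $\alpha_1=\alpha_2$. We show that no other choice avoids this restriction.

We have $A=1/\Delta$ with $\Delta=1-\lambda(u^2+w^2)$. The geodesic equations are $(AD)^2u=(AD)^2w=0$. Hence the forms

$$\kappa=A\kappa_0,\qquad \kappa_0=k_1\,du+k_2\,dw+k_3(u\,dw-w\,du)$$

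are Killing forms. There are no others, since (8) bounds the dimension by three.

Put $\eta=\lambda(\alpha_1-\alpha_2)$. The $(u,w)$-components of $A^2g$ are $\alpha_1u+\eta uw^2/\Delta$ and $\alpha_2w-\eta u^2w/\Delta$. Therefore

$$\gamma=\Big(\text{polynomial}+\frac{\eta\,uw\,\ell}{\Delta}\Big)\kappa_0,\qquad \ell=k_1w-k_2u-k_3(u^2+w^2).$$

Moreover $d\Delta\wedge\kappa_0=2\lambda\ell\,du\wedge dw$. If $\eta\neq0$, the double pole of $d\gamma$ disappears only if the irreducible quadratic $\Delta$ divides $uw\ell^2$. Since $\deg\ell\le2$ and $\ell(0)=0$, this forces $\ell=0$, and so $\kappa=0$.

Thus the system factorizes exactly when $\lambda(\alpha_1-\alpha_2)=0$. Otherwise it has not even one factor. The PDE for $\psi_{1,2}$ in [3] does not involve $g$, so solving it does not guarantee a factorization.

## 6. Isochronous condition

Let $g(0)=0$. We call the origin *isochronous*, with frequency $\omega$, if every solution with sufficiently small nonzero initial data has minimal period $2\pi/\omega$. We call (1) *centrally symmetric* if it is invariant under $x\to-x$. This means that $\Gamma$ and $g$ are odd and $F$ is even.

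We scale time so that $\omega=1$. Appendix A shows that near an isochronous origin there are coordinates in which (1) becomes

$$\ddot x+x+N(x,\dot x)=0,\qquad N(x,v)=\Gamma(x)(v,v)+F(x)v,\qquad F(0)=0. \tag{10}$$

These coordinates preserve central symmetry. We shall show that $N$ vanishes in the symmetric case.

### 6.1. Inversion of the resonant averages

Write $c=\cos t$ and $s=\sin t$, and let $\langle\cdot\rangle$ be the mean over $0\le t\le2\pi$. The harmonic motion with initial data $(a,b)$ is $z_0=(ac+bs,\;bc-as)$. Define

$$\mathcal C(a,b)=\langle c\,N(z_0)\rangle,\qquad \mathcal S(a,b)=\langle s\,N(z_0)\rangle .$$

The corresponding average of a potential was studied by Guillemin, Uribe and Wang [12]. Here we need to recover $\Gamma$ and $F$ from the averages.

Fix a unit vector $e$. Let $\partial,\delta,X,V$ be the derivatives along $e$ with respect to $a,b,x,v$, respectively, and let $E=a\cdot\partial/\partial a$. Under the averages,

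$$\partial=cX-sV,\qquad \delta=sX+cV .$$

After differentiating we set $b=0$. Then $x=ac$, $v=-as$, and terms odd in $s$ have mean zero. Since $c\delta-s\partial=V$, we get

$$P(a):=(\delta\mathcal C-\partial\mathcal S)(a,0)=\langle F(ac)\,e\rangle. \tag{11}$$

Next put

$$p_0(\sigma)=\Gamma(\sigma a)(e,e),\qquad p_1(\sigma)=(X\Gamma)(\sigma a)(a,e),\qquad p_2(\sigma)=(X^2\Gamma)(\sigma a)(a,a).$$

The $\Gamma$-parts of $V^2N$, $XVN$ and $X^2N$ are $2p_0$, $-2sp_1$ and $s^2p_2$, all evaluated at $\sigma=c$. In the next two expressions the $F$-terms are odd in $s$ and drop out:

$$\tfrac12\delta^2\mathcal C-\partial\delta\mathcal S=\big\langle(c^3+2s^2c)p_0-2s^4p_1-\tfrac12s^4c\,p_2\big\rangle,$$

$$\partial^2\mathcal C=\big\langle2s^2c\,p_0+4s^2c^2p_1+s^2c^3p_2\big\rangle .$$

The operator $E$ sends $p_j(c)$ to $cp_j'(c)+jp_j(c)$. Using $c^4+2s^2c^2=1-s^4$, we find

$$\begin{aligned}Q(a)&:=\Big[E\big(\tfrac12\delta^2\mathcal C-\partial\delta\mathcal S\big)+\tfrac32\partial^2\mathcal C\Big](a,0)\\
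&=\Big\langle p_0'(c)+\frac d{dt}\Big[s^3\big(p_0+2cp_1+\tfrac12c^2p_2\big)\Big]\Big\rangle=\langle p_0'(c)\rangle .\end{aligned} \tag{12}$$

A Cartesian coordinate is uniformly distributed on the unit sphere in $\mathbb R^3$. Hence every even continuous function $q$ satisfies

$$\int_0^{\pi/2}\langle q(c\sin\theta)\rangle\sin\theta\,d\theta=\int_0^1q(\sigma)\,d\sigma .$$

Let $\Gamma$ be odd and $F$ even. We apply this identity to $q=p_0'$, noting that $Q(\sigma a)=\sigma\langle p_0'(\sigma c)\rangle$. We also apply it to $q=\frac d{d\sigma}[\sigma F(\sigma a)e]$. This gives the inversion formulas

$$\Gamma(a)(e,e)=\int_0^{\pi/2}Q(a\sin\theta)\,d\theta,\qquad F(a)e=\int_0^{\pi/2}(P+EP)(a\sin\theta)\,\sin\theta\,d\theta. \tag{13}$$

Below, $K$ denotes constants that depend only on $n$. For $0<r\le1$, let $J_r$ be the largest modulus of the derivatives of $\mathcal C$ and $\mathcal S$ of order at most three on the set

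$$\Sigma_r=\{(a,b):\ |a|\le r,\ b=0\}.$$

By (13) and polarization,

$$\max_{|x|\le r}\big(|\Gamma|+|F|\big)\le KJ_r. \tag{14}$$

### 6.2. Vanishing of the nonlinear terms

Periodicity makes the averages quadratically small, but (14) loses derivatives. We absorb the loss by interpolation, a device used for inverse problems by Stefanov and Uhlmann [13].

Let $\|N\|_k$ be the $C^k$ norm of $(\Gamma,F)$ on the closed unit ball. We use the standard inequality [14]

$$\|N\|_4^2\le K\|N\|_0\|N\|_8. \tag{15}$$

Let $\rho(r)\ge r$ be the largest value of $|x(t)|$ on the solutions of (10) with initial data in $\Sigma_r$.

**Lemma.** *There is $\varepsilon=\varepsilon(n)>0$ with the following property. Let (10) be centrally symmetric and smooth near the closed unit ball. Suppose that $\rho(r)=1$, and that all solutions with data near $\Sigma_r$ are $2\pi$-periodic. If $\|N\|_8\le\varepsilon$, then $N=0$ for $|x|\le1$.*

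*Proof.* The solution $z=(x,\dot x)$ with data $(a,b)$ satisfies

$$z(t)-z_0(t)=-\int_0^t\big(\sin(t-\tau),\ \cos(t-\tau)\big)\,N(z(\tau))\,d\tau. \tag{16}$$

Take data in $\Sigma_r$ and $0\le t\le2\pi$. We have $|x|\le1$ by hypothesis. For small $\varepsilon$, Eq. (16) keeps $|\dot x|\le2$. It then gives $|z-z_0|\le K\|N\|_0$, and in particular

$$1-r\le K\|N\|_0. \tag{17}$$

Differentiate (16) up to three times with respect to $(a,b)$. By Gronwall's inequality, these derivatives of $z$ are bounded by $K$ on $\Sigma_r$. By (16) again, the same derivatives of $z-z_0$ are bounded by $K\|N\|_3$.

At $t=2\pi$, periodicity and (16) give $\langle cN(z)\rangle=\langle sN(z)\rangle=0$ for all data near $\Sigma_r$. Hence

$$\mathcal C=\Big\langle c\int_0^1N'\big(z+\sigma(z_0-z)\big)\,(z_0-z)\,d\sigma\Big\rangle,$$

and similarly for $\mathcal S$. On $\Sigma_r$ the argument of $N'$ lies in the convex set $\{|x|\le1,\ |v|\le2\}$. Differentiating up to three times and using (15), we obtain

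$$J_r\le K\|N\|_4\|N\|_3\le K\varepsilon\|N\|_0 .$$

Now combine this with (14), (17) and the mean value theorem:

$$\|N\|_0\le KJ_r+K(1-r)\|N\|_1\le K\varepsilon\|N\|_0 .$$

If $K\varepsilon<1$, then $\|N\|_0=0$. ∎

Suppose now that (10) is centrally symmetric and isochronous. Take $r$ small and put $\rho=\rho(r)$, which tends to zero with $r$. The scaling $x=\rho\tilde x$ replaces the coefficients by

$$\tilde\Gamma(\tilde x)=\rho\,\Gamma(\rho\tilde x),\qquad \tilde F(\tilde x)=F(\rho\tilde x). \tag{18}$$

Since $F(0)=0$, we have $\|\tilde N\|_8=O(\rho)$. The Lemma applies with radius $r/\rho$ and gives $N=0$ near the origin.

This proves the implication (i)⇒(iii) below. The equivalence of (ii) and (iii) is elementary: the conditions (19) are tensorial, and a flat torsion-free connection vanishes in suitable coordinates. Clearly (iii) implies (i).

**Theorem 4.** *For a smooth, centrally symmetric system (1), with any $n$, the following are equivalent.*

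*(i) The origin is isochronous with frequency $\omega$.*

*(ii) Near the origin,*

$$F=0,\qquad R=0,\qquad \nabla g=\omega^2I. \tag{19}$$

*(iii) Near the origin, the system factorizes as $[D+i\omega][D-i\omega]\psi_j=0$, $j=1,\dots,n$.*

*Suppose moreover that the configuration space $M$ is connected and invariant under the symmetry, and that every solution except $x\equiv0$ has minimal period $2\pi/\omega$. Then (ii) and (iii) hold on all of $M$, and $\psi$ is a diffeomorphism of $M$ onto $\mathbb R^n$.*

The global statement is proved in Appendix B.

**Limiting cases.** For $n=1$, Eq. (19) gives $F=0$ and Sabatini's condition $g'+hg=\omega^2$.

For $n=2$, write the quadratic terms of the two equations as $h_1\dot x^2+h_2\dot y^2+h_3\dot x\dot y$ and $h_4\dot x^2+h_5\dot y^2+h_6\dot x\dot y$, as in [3]. Put

$$H_1=\begin{pmatrix}h_1&h_3/2\\h_4&h_6/2\end{pmatrix},\qquad H_2=\begin{pmatrix}h_3/2&h_2\\h_6/2&h_5\end{pmatrix}.$$

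Then (19) consists of $F=0$ and

$$\big(g_x+H_1g\ \big|\ g_y+H_2g\big)=\omega^2I,\qquad \partial_xH_2-\partial_yH_1+[H_1,H_2]=0 .$$

The matrix in the first equation is $\nabla g$. The conditions of [3] require only that its eigenvalues be the constant squared frequencies.

### 6.3. Systems without symmetry

The inversion formulas also restrict systems that are not symmetric. Let $N_1\neq N_2$ define two analytic isochronous systems (10). Let $\Lambda$ be the lowest homogeneous term of $N_1-N_2$ in $(x,v)$, and let $d$ be its degree.

Both $N_j$ vanish to second order. Solutions $z_1,z_2$ with the same data, of size $\epsilon$, therefore differ by $O(\epsilon^d)$, and

$$N_1(z_1)-N_2(z_2)=\Lambda(z_0)+O(\epsilon^{d+1}).$$

Both solutions are periodic, so (16) shows that the averages $\mathcal C,\mathcal S$ of $\Lambda$ vanish. If $d$ were odd, (13) would give $\Lambda=0$. Hence $d$ is even.

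**Corollary.** *An analytic isochronous system (10) is determined by the even part of $\Gamma$ and the odd part of $F$.*

## 7. Examples of isochronicity

**Example 1.** Consider the centrally symmetric system

$$\ddot x+\nu^2x-y^3=0,\qquad \ddot y+y=0 .$$

The eigenvalues of $\nabla g$ are $\nu^2$ and $1$, so the conditions of [3] hold for every $\nu$. The term $y^3$ contains the frequencies $1$ and $3$. For $\nu=1$ and $\nu=3$ it is resonant, and every solution with $y\not\equiv0$ is unbounded. Those conditions are therefore not sufficient for isochronicity.

For rational $\nu\in(0,1)$ all solutions have a common period. Yet $\nabla\nabla g\ne0$, so no change of coordinates makes the system linear. Thus a common period cannot replace the common minimal period in Theorem 4.

**Example 2.** Consider $(AD)^2x+x=0$ in $\mathbb R^n$, where $A-1$ is any smooth odd function. This is factorizable by Theorem 1, and its scalar version appears in [7]. With $dt=A\,d\tau$ the motion is harmonic in $\tau$. Its period is

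$$\int_0^{2\pi}A(a\cos\tau+b\sin\tau)\,d\tau=2\pi,$$

so the origin is isochronous. For $n=2$, with coordinates $(x,y)$ and $A=1+x$, the system is

$$\ddot x+\frac{\dot x^2}{1+x}+\frac{x}{(1+x)^2}=0,\qquad \ddot y+\frac{\dot x\dot y}{1+x}+\frac{y}{(1+x)^2}=0 .$$

The eigenvalues of $\nabla g$ are $(1+x)^{-3}$ and $(1+\tfrac32x)(1+x)^{-3}$, and neither is constant. The conditions of [3] are therefore not necessary, even for factorizable systems. The example also shows that Theorem 4 needs the symmetry.

**Example 3.** The equation $\ddot x+\dot x^3+x(1-x\dot x)^3=0$ is centrally symmetric. Its small solutions are $x=a\cos\tau$, $t=t_0+\tau+x^2/2$, so it is isochronous. A change of the coordinate $x$ cannot remove the cubic velocity term. Hence Theorem 4 does not extend beyond degree two in the velocities.

## 8. The case of the mixed Liénard-type equation

For $F\ne0$, the procedure of [3] leaves a further PDE for each $\phi_a$. It can be replaced by a quadratic equation, except in one degenerate case.

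Fix an integrable Killing form $\kappa$. The exterior derivative of (5) is $dB\wedge\beta+B\,d\beta+d\gamma=0$. Multiplying by $B$ and using (5) again, we obtain

$$B^2\,d\beta+B\,d\gamma+\beta\wedge\gamma=0. \tag{20}$$

If all three coefficients vanish identically, then $dB=-\beta-\gamma/B$ is completely integrable by the Frobenius theorem. Otherwise (20) is an algebraic restriction on $B$.

**Theorem 5.** *Let $\kappa$ be an integrable Killing form near a point $p$.*

*(a) If $d\beta$, $d\gamma$ and $\beta\wedge\gamma$ vanish near $p$, then each nonzero value of $B(p)$ gives exactly one factor with this $\kappa$.*

*(b) If one of them is nonzero at $p$, then (20) leaves at most two values of $B$ at each nearby point. A smooth, nowhere vanishing root gives a factor if and only if it satisfies (5).*

In case (a), suppose that $\gamma(p)\neq0$. Then $\gamma=W'(\psi)\,d\psi$ and $\beta=f(\psi)\,d\psi$. Eq. (5) becomes $BB'+fB+W'=0$, which is the Abel equation met in the scalar problem in [3].

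As an example of case (b), take the modified Emden type system $(D+k(x))^2x+\omega^2x=0$, where $k$ is a scalar function. For $\kappa=dx_a$ we have $\beta=2k\,dx_a+x_a\,dk$ and $\gamma=(k^2+\omega^2)x_a\,dx_a$. Eq. (20) reads

$$\big[(B+kx_a)^2+\omega^2x_a^2\big]\,dk\wedge dx_a=0 .$$

Where $dk\wedge dx_a\neq0$, its roots are $B=-(k\pm i\omega)x_a$. They give the factors $[D+k\mp i\omega][D+k\pm i\omega]x_a$, and no others exist for this $\kappa$.

## 9. Conclusion

The factorization of coupled quadratic and mixed Liénard-type systems is governed by integrable Killing forms. This gives an exact criterion in every dimension, a finite test for analytic coefficients, and the complete list (7) in the quadratic case. It also shows that the ML kinetic energy is, up to products, the only positive one that allows a factorization.

For centrally symmetric systems, isochronicity is equivalent to the explicit equations (19). Without the symmetry there are nonlinearizable isochronous families that depend on an arbitrary odd function of $n$ variables. For analytic systems of that kind we have proved the uniqueness statement of Sec. 6.3, but we have not classified them.

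## Appendix A. Reduction to Eq. (10)

Let $\Phi_t$ be the phase flow of an isochronous system with $\omega=1$, and let $L$ be the linearization of the phase vector field at the origin. Since $\Phi_{2\pi}$ is the identity near the origin, $e^{2\pi L}=I$. Thus $L$ is diagonalizable, with eigenvalues $im$, $m\in\mathbb Z$.

Bochner's averaged map $z\mapsto\langle e^{-tL}\Phi_t(z)\rangle$ has derivative $I$ at the origin and conjugates $\Phi_t$ to $e^{tL}$. An eigenvalue with $|m|\neq1$ would therefore give other small equilibria, or small solutions of shorter period. Hence $L^2=-I$. The first block row of $L^2$ is $(-g'(0),\,-F(0))$, so $g'(0)=I$ and $F(0)=0$.

It remains to linearize the vector field $g$. This is a special case of Sternberg's theorem, and we recall a short argument (cf. [15]). The equation

$$\frac{dy}{d\tau}=\frac{g(\tau y)-\tau y}{\tau^2},\qquad y(0)=\xi,$$

has a smooth right-hand side, also at $\tau=0$. For small $\xi$ put $\Theta(\xi)=y(1;\xi)$. Scaling and uniqueness give $\Theta(\tau\xi)=\tau y(\tau;\xi)$. Therefore $\Theta'(0)=I$ and

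$$\tau\frac d{d\tau}\Theta(\tau\xi)=g\big(\Theta(\tau\xi)\big).$$

In the coordinates $\xi=\Theta^{-1}(x)$ the field $g$ is thus equal to $\xi$, which gives (10). The map $\Theta$ is odd if $g$ is odd, and analytic if $g$ is analytic.

## Appendix B. The global statement of Theorem 4

Let $\varphi_t$ be the flow of $g$ on $M$. Extend $\Theta$ by $\Theta(\xi)=\varphi_t(\Theta(e^{-t}\xi))$, with $t$ large, wherever this is defined. We obtain a diffeomorphism of a symmetric star-shaped open set $\Omega\subset\mathbb R^n$ onto an open subset of $M$. On $\Omega$ the system has the centrally symmetric form (10).

Let $\rho_0$ be the supremum of the radii of the open balls about the origin that lie in $\Omega$ and on which $N=0$. By the local result, $\rho_0>0$. Suppose that $\rho_0$ is finite.

For $|b|=\rho_0$, the solution with data $(0,b)$ equals $\Theta(b\sin t)$ for $0\le t<\pi/2$. This solution exists for all time. Hence the integral curve $\tau\mapsto\Theta(e^\tau b)$ of $g$ has a limit in $M$ as $\tau\uparrow0$, and it can be continued. It follows that $b\in\Omega$.

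So the closed ball of radius $\rho_0$ lies in $\Omega$, and $N$ vanishes on it with all its derivatives. Solutions released from rest in this ball are harmonic. By continuous dependence, $\rho(r)\to\rho_0$ as $r\downarrow\rho_0$. The rescaled coefficients (18) then satisfy $\|\tilde N\|_8\to0$. The Lemma gives $N=0$ on a ball of radius $\rho(r)>\rho_0$, which is a contradiction.

Hence $\Omega=\mathbb R^n$ and $N\equiv0$. The geodesics of $\nabla$ that meet $\Theta(\mathbb R^n)$ are complete straight lines in the coordinates $\xi$, so they never leave this set. If the set had a boundary point in $M$, some geodesic from that point would enter it, which is impossible. Since $M$ is connected, $\Theta(\mathbb R^n)=M$, and we take $\psi=\Theta^{-1}$.
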